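\documentclass[12pt,fleqn]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Le}{{\mathscr L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{ttt}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\title{A SHORT PROOF OF THE UNIVERSAL\\ MORSE--SARD TYPE THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

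\begin{abstract}
By the Morse--Sard theorem, a sufficiently smooth mapping has almost no
critical values. The \textit{bridge theorem} of Ferone, Korobkov and Roviello
tells what remains true for any smoothness $k+\al\ge1$. If $v:\R^n\to\R^d$ is of
class $C^{k,\al}$ and $q>m$, then $\H^q$-almost every level set of $v$ meets
$\{\rank\nabla v\le m\}$ in a set of $\H^\mu$-measure zero, where
$\mu=n-m-(k+\al)(q-m)$. The same holds in Sobolev, Sobolev--Lorentz and Bessel
potential spaces, under integrability assumptions that guarantee only
continuity.

We give a short proof of this theorem in all its cases, using only textbook
results. The necessary estimate for near-critical values of polynomials, due to
Yomdin, is derived in one page from the area formula and B\'ezout's theorem.
The Sobolev cases then follow from a telescoping sum over dyadic cubes. No
semialgebraic geometry, trace theorem or Luzin type approximation is invoked.

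\medskip
\noindent{\bf MSC 2020:} 58C25 (26B35, 28A78, 46E35)

\noindent{\bf Key words:} {\it Morse--Sard theorem, Dubovitski\u{\i}--Federer
theorems, H\"older mappings, Sobolev--Lorentz mappings, Bessel potentials}
\end{abstract}

\section{Introduction}

For a mapping $v:\R^n\to\R^d$ and an integer $m\ge0$ put
$$
Z_{v,m}=\{x\in\R^n:\ v\text{ is differentiable at }x\text{ and }
\rank\nabla v(x)\le m\}.
$$
Morse~\cite{Mo} and Sard~\cite{Sa} proved that $v(Z_{v,d-1})$ is a Lebesgue null
set if $n\ge d$ and $v\in C^{n-d+1}$. Whitney~\cite{Wh} showed that fewer
derivatives need not suffice. Two classical results describe what survives for
rougher mappings. We write $\H^\beta$ for Hausdorff measure, understood as
counting measure if $\beta\le0$.

\medskip\noindent
{\bf Theorem A (Dubovitski\u{\i} \cite{Du1}).} {\sl If $v\in C^k(\R^n,\R^d)$,
$k\ge1$, then almost every level set of $v$ meets $Z_{v,d-1}$ in an
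$\H^{n-d-k+1}$-null set.}

\medskip\noindent
{\bf Theorem B (Dubovitski\u{\i} \cite{Du2}, Federer \cite[3.4.3]{Fed}).}
{\sl If $v\in C^k(\R^n,\R^d)$, $k\ge1$, and $m<\min(n,d)$, then $v(Z_{v,m})$ is
$\H^{m+(n-m)/k}$-null.}

\medskip
Haj\l asz, Korobkov and Kristensen~\cite{HKK} placed both statements in one
scale, for Sobolev--Lorentz mappings. Ferone, Korobkov and Roviello~\cite{FKR}
extended this \textit{bridge theorem} to the classes listed below. Our purpose
is to give a simpler proof of their two main theorems.

\subsection{The bridge theorem for H\"older mappings}

For $0<\al\le1$ the class $C^{k,\al}$ consists of the $C^k$ mappings whose
derivatives of order $k$ are $\al$-H\"older continuous, and $C^{k,0}=C^k$.

\begin{ttt}[\cite{FKR}]\label{T1}{\sl
Let $m\in\{0,\dots,n-1\}$, $d>m$, $k\ge0$, $0\le\al\le1$, $k+\al\ge1$, and
$v\in C^{k,\al}(\R^n,\R^d)$. Then for every $q>m$
\begin{equation}\label{main}
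\H^{\mu}\bigl(Z_{v,m}\cap v^{-1}(y)\bigr)=0\quad\text{for $\H^q$-a.a. }y\in\R^d,
\qquad \mu=n-m-(k+\al)(q-m).
\end{equation}}
\end{ttt}

\begin{rem}
Theorem~A corresponds to $\al=0$, $q=d=m+1$, and Theorem~B to $\al=\mu=0$. For
$\mu=0$ and general $\al$ the result is due to Moreira~\cite{Mor}, after work of
Yomdin~\cite{Yom} and Bates~\cite{Ba}. See also \cite{BHS} for $q=d=m+1$.
\end{rem}

\subsection{The bridge theorem for Sobolev and fractional Sobolev mappings}

The space $W^k_{p,1}$ consists of those $v\in W^k_p$ for which $\nabla^kv$ lies
in the Lorentz space $L_{p,1}$. Let $G_s$ be the Bessel kernel,
$\widehat{G_s}(\xi)=(1+4\pi^2|\xi|^2)^{-s/2}$. The spaces $\Le^s_p$ and
$\Le^s_{p,1}$ consist of the convolutions $G_s*g$ with $g\in L_p$ and
$g\in L_{p,1}$, respectively.

\begin{ttt}[\cite{FKR}; case (ii) is from \cite{HKK}]\label{T2}{\sl
Let $m\in\{0,\dots,n-1\}$, $d>m$, $k\ge1$, $1\le p<\infty$. Suppose that
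$v:\R^n\to\R^d$ satisfies one of the following:
\begin{itemize}
\item[(i)] $\al=0$, \ $kp>n$, \ $v\in W^k_p$;
\item[(ii)] $\al=0$, \ $kp=n$, \ $v\in W^k_{p,1}$;
\item[(iii)] $0<\al<1$, \ $p>1$, \ $(k+\al)p>n$, \ $v\in\Le^{k+\al}_p$;
\item[(iv)] $0<\al<1$, \ $p>1$, \ $(k+\al)p=n$, \ $v\in\Le^{k+\al}_{p,1}$.
\end{itemize}
Then $v$ has a continuous representative, and \eqref{main} holds for it for
every $q>m$.}
\end{ttt}

The continuity is a standard embedding theorem (see \cite{Zi}). In the limiting
cases with $p>1$ it comes from H\"older's inequality in Lorentz spaces, since
the kernels $G_{k+\al}$ and $|x|^{k+\al-n}$ then belong to $L_{p/(p-1),\infty}$.
So the assertion to be proved is \eqref{main}.

\begin{rem}
In \cite{FKR} the points that are not Lebesgue points of $\nabla v$ are removed
from $Z_{v,m}$; we do not need to remove them. That the nondifferentiability
points are negligible too is a separate theorem, proved in \cite{FKRn}. It is
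neither used nor reproved here.
\end{rem}

\begin{rem}
The Sobolev theory began with De Pascale~\cite{DeP} for $p>n$, a range in which
Figalli~\cite{Fi} found a simple proof of the Morse--Sard theorem and Haj\l asz
and Zimmerman~\cite{HZ} proved Theorem~A. Minimal integrability was reached by
Bourgain, Korobkov and Kristensen \cite{BKK1,BKK2} and by Korobkov and
Kristensen \cite{KK1,KK2}.
\end{rem}

The proof in \cite{FKR} rests on Yomdin's entropy theorem~\cite{Yom}, on three
Choquet integral inequalities of Adams (see \cite{Ad}) and of Korobkov and
Kristensen~\cite{KK2}, on Luzin type approximation by $C^{k,\al}$ mappings, on
potential estimates from \cite{FKRn}, and on the Fubini type theorem and case
(ii) from \cite{HKK}. It develops five estimates on cubes, for different ranges
of the parameters. We assume none of these results, and use a single estimate
on cubes. There are two main simplifications.

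First, we replace a polynomial $P(x)$ by $P(x)+\e w$. Its near-critical points
are then described by one polynomial inequality, and maximizing a barrier
function on each fibre gives an explicit algebraic section. This yields
Yomdin's estimate directly. Second, in the Sobolev case we approximate $v$ by a
new polynomial on every dyadic cube, and bound all the errors by one sum
$\sum a_Q1_Q$. A four-line lemma on such sums gives both the required covering
and the Fubini type theorem.

Several ideas are borrowed. The set function $\Phi$, polynomial approximation,
and the sorting of critical points by the size of the error come from
\cite{BKK2,HKK,FKR}. Density points are used as in \cite{Ba,Mor,FKR}. Estimating
an image through a section of bounded volume is the idea of Yomdin's own proof,
where the section is supplied by semialgebraic geometry (see \cite{YC,LRT};
compare \cite{KR}, and \cite{Bu} for another route). Counting nondegenerate
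critical points by B\'ezout's theorem is Milnor's method~\cite{Mi}.
Lemma~\ref{layer} is a form of the known sublinearity of dyadic Choquet
integrals~\cite{Ad}, and Lemma~\ref{fub} is deduced from it in the manner of the
coarea inequality \cite[2.10.24--25]{Fed}, \cite{EH}. The telescoping argument
is standard~\cite{DS}. Step~IV of Subsection~\ref{sob} and
Subsection~\ref{endpoint} are dyadic substitutes for the inequalities of
\cite{Ad,KK2}; a different short proof of the trace theorem of \cite{KK2} is
given in \cite{MPS}.

Section~2 contains the notation and the auxiliary lemmas, and Section~3 the
proofs of both theorems. The estimate on a cube is proved in the Appendix, which
is independent of Section~3.

\section{Preliminaries}

Dyadic cubes are half-open, so any two are nested or disjoint. We write
$\ell(Q)$ for the side of $Q$, $|E|$ for Lebesgue measure, and $\av fQ$ for the
mean of $f$ over $Q$. The maximal function $\M f(x)$ is the supremum of
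$\av{|f|}Q$ over all cubes $Q\ni x$. The Hausdorff content $\H^\beta_\infty$ has
the same null sets as $\H^\beta$. Finally,
$$
\|f\|_{L_{p,1}}=\int_0^\infty\bigl|\{|f|>t\}\bigr|^{1/p}\,dt\ \ge\ \|f\|_{L_p}.
$$
Besides the area and coarea formulas, the density theorem and the inverse
function theorem, we use three textbook facts.
\begin{itemize}
\item[(B)] {\it B\'ezout's theorem} \cite[\S11.5]{BCR}. A system of $N$ real
polynomial equations of degrees $D_1,\dots,D_N$ in $N$ unknowns has at most
$D_1\cdots D_N$ solutions with nonzero Jacobian determinant.
\item[(P)] {\it Poincar\'e's inequality} \cite{EG,Zi}. For $u\in W^j_1(Q)$ there
is a polynomial $P$ of degree less than $j$ with
$\av{|u-P|}Q\le C\ell(Q)^j\av{|\nabla^ju|}Q$. For $j=1$ one can take $P=\av uQ$,
and the inequality extends to $BV$ functions.
\item[(M)] {\it The maximal theorem} \cite{BS}. One has
$|\{\M f>t\}|\le Ct^{-p}\|f\|_{L_p}^p$ for $1\le p<\infty$, and $\M$ is bounded
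on $L_p$ and on $L_{p,1}$ for $1<p<\infty$.
\end{itemize}

From now on $v$ is as in Theorem~\ref{T1} or~\ref{T2}, and $s=k+\al$. For
$\mu\le0$ the assertion \eqref{main} says that $\H^q(v(Z_{v,m}))=0$, so the case
$\mu<0$ follows from the case $\mu=0$. We therefore assume $\mu\ge0$ and put
\begin{equation}\label{par}
\theta=q-m,\quad \tau=q+\mu,\qquad\text{so that}\qquad
0<\theta\le\frac ns,\quad \tau+(s-1)\theta=n.
\end{equation}

\subsection{On dyadic sums and a Fubini type theorem}

\begin{lem}\label{layer}{\sl
Let $\beta>0$ and $F=\sum a_Q1_Q$, where $Q$ runs over the dyadic cubes of a
Euclidean space, $a_Q\ge0$, and $A=\sum a_Q\ell(Q)^\beta<\infty$. Then each set
$\{F>t\}$, $t>0$, is covered by a family $\cS_t$ of cubes with $a_Q>0$, in such
a way that
$$
\int_0^\infty\sum_{Q\in\cS_t}\ell(Q)^\beta\,dt=A.
$$}
\end{lem}

\begin{proof}
Put $t_Q=\sum_{Q'\supseteq Q}a_{Q'}\le A\ell(Q)^{-\beta}$ and
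$\cS_t=\{Q:\ t_Q-a_Q\le t<t_Q\}$. A cube $Q$ belongs to $\cS_t$ for $t$ in an
interval of length $a_Q$, which gives the identity. If $F(x)>t$, there is a
largest $Q\ni x$ with $t_Q>t$. It lies in $\cS_t$, because $t_Q-a_Q$ is the
corresponding sum for its parent.
\end{proof}

For $E\subset\R^n$ define
$$
\Phi(E)=\inf\sum_i\ell(Q_i)^\mu\,\ell(Q_i')^q,
$$
the infimum being over countable covers of the graph of $v|_E$ by products
$Q_i\times Q_i'$ of dyadic cubes $Q_i\subset\R^n$, $Q_i'\subset\R^d$. Clearly
$\Phi$ is monotone and countably subadditive. If $E$ lies in a dyadic cube $Q$
and $v(E)$ is covered by $C\e^{-m}$ balls of radius $C\e\ell(Q)$, then
\begin{equation}\label{cost}
\Phi(E)\le C\e^{-m}\ell(Q)^\mu\bigl(\e\ell(Q)\bigr)^q=C\e^\theta\ell(Q)^\tau .
\end{equation}

\begin{lem}[cf.\ \cite{HKK}]\label{fub}{\sl
If $\Phi(E)=0$, then $\H^\mu(E\cap v^{-1}(y))=0$ for $\H^q$-a.a.\ $y$.}
\end{lem}

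\begin{proof}
Take a cover with $\sum\ell(Q_i)^\mu\ell(Q_i')^q<\eta$ and put
$F=\sum\ell(Q_i)^\mu1_{Q_i'}$. The cubes $Q_i$ for which $y\in Q_i'$ cover
$E\cap v^{-1}(y)$. Hence
$$
Y_t:=\{y:\ \H^\mu_\infty(E\cap v^{-1}(y))>n^{\mu/2}t\}\subset\{F>t\},
$$
and Lemma~\ref{layer} gives $t\,\H^q_\infty(Y_t)\le C\eta$. As $\eta$ is
arbitrary, every $Y_t$, $t>0$, is $\H^q$-null.
\end{proof}

\subsection{On the critical values in one cube}

Fix a dyadic cube $Q_0$ of side $1$ and an integer $L\ge1$, and put
$$
Z=\{x\in Z_{v,m}\cap Q_0:\ |\nabla v(x)|\le L,\ \
|v(x')-v(x)|\le L|x'-x|\ \text{ for all }x'\in Q_0\}.
$$
Since $v$ is locally bounded, $Z_{v,m}$ is a countable union of such sets. By
Lemma~\ref{fub}, {\it both theorems reduce to the equality $\Phi(Z)=0$}.
Constants $C$ may depend on $n,d,m,k,\al,p,q$ and $L$.

\begin{lem}\label{cube}{\sl
Let $Q\subset Q_0$ be a dyadic cube and $E\subset Z\cap Q$. Then
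$\Phi(E)\le C\ell(Q)^\tau$. If moreover
$$
|v-P|\le\e\,\ell(Q)\quad\text{and}\quad|\nabla v-\nabla P|\le\e\qquad\text{on }E
$$
for some $\e>0$ and some polynomial $P$ of degree at most $k$, then
$\Phi(E)\le C\e^\theta\ell(Q)^\tau$.}
\end{lem}

This is proved in the Appendix.

\subsection{On the boxing inequality}

The following form of Gustin's inequality~\cite{Gu} is needed only for the space
$W^n_1$. We recall the usual proof.

\begin{lem}\label{box}{\sl
Let $R$ be a dyadic cube and $0\le f\in W^1_1(R)$. There are numbers $b_S\ge0$,
indexed by the dyadic cubes $S\subset R$, such that
$$
f\le\sum b_S1_S\ \text{ a.e. in }R,\qquad
\sum b_S\ell(S)^{n-1}\le C\int_R\Bigl(|\nabla f|+\frac f{\ell(R)}\Bigr).
$$}
\end{lem}

\begin{proof}
For $t>0$ let $\mathcal B_t$ consist of the maximal dyadic $S\subset R$ in which
$E_t=\{f>t\}$ has density greater than $2^{-n-1}$. These disjoint cubes cover
almost all of $E_t$, so $b_S=|\{t:S\in\mathcal B_t\}|$ satisfies the first
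inequality. If $S\in\mathcal B_t$ and $S\ne R$, the density is at most $1/2$ by
maximality. Then (P), applied to $1_{E_t}$, bounds $\ell(S)^{n-1}$ by $C$ times
the perimeter of $E_t$ in the interior of $S$. If $S=R$, then
$\ell(S)^{n-1}\le C|E_t|/\ell(R)$. Sum over $\mathcal B_t$, integrate in $t$,
and use the coarea formula.
\end{proof}

\section{Proofs of the main results}

\subsection{Flat points and the case $k+\al=1$}

Call a point $x$ {\it flat} if
$$
v(x')=\varphi(\pi(x'))+o(|x'-x|^s)\qquad\text{as }x'\to x,
$$
where $\pi$ is a Lipschitz map of a neighbourhood of $x$ into some $\R^j$ with
$j\le m$, and $\varphi$ is a Lipschitz map of its image into $\R^d$.

\begin{lem}\label{flat}{\sl The set $E$ of flat points in $Q_0$ satisfies
$\Phi(E)=0$.}
\end{lem}

\begin{proof}
Let $x$ be flat and $0<\eta<1$. For a small dyadic cube $Q\ni x$ of side $\ell$
put $\e=\eta\ell^{s-1}$. The set $\pi(Q)$ is a union of $C_x\e^{-m}$ sets of
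diameter at most $\e\ell$, and $|v-\varphi\circ\pi|\le\e\ell$ on $Q$ once $\ell$
is small enough. By \eqref{cost} and \eqref{par},
$\Phi(Q)\le C_x\eta^\theta|Q|$, with $C_x$ independent of $\eta$. Thus
$\Phi(Q)/|Q|\to0$ as $Q$ shrinks to $x$. Consequently, for each $\lambda>0$ the
maximal dyadic cubes $Q\subset Q_0$ with $\Phi(Q)\le\lambda|Q|$ cover $E$. They
are disjoint, so $\Phi(E)\le\lambda$.
\end{proof}

If $s=1$, every $x\in Z$ is flat, because the linear map $\nabla v(x)$ factors
through $\R^m$. This proves both theorems for $s=1$. From now on $s>1$.

\subsection{The bridge theorem for H\"older mappings}

We prove Theorem~\ref{T1}. Locally $C^k\subset C^{k-1,1}$, so we may assume
$k\ge1$ and $0<\al\le1$. In this subsection the constants may depend on $v$.

\medskip
{\sc Step I: null sets.} Let $Q\subset Q_0$ be dyadic, and let $P$ be the Taylor
polynomial of $v$ of degree $k$ at a point of $Q$. Lemma~\ref{cube} applies with
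$\e=C\ell(Q)^{s-1}$, and by \eqref{par} it gives $\Phi(Z\cap Q)\le C|Q|$. Hence
$\Phi$ vanishes on the Lebesgue null subsets of $Z$. In view of
Lemma~\ref{flat}, it remains to show that almost every point of $Z$ is flat.

\medskip
{\sc Step II: density points.} Let $j\le m$, and let $x$ be a point of
$A=\{\rank\nabla v=j\}$ at which $A$ has density one. After renumbering the
coordinates, $\psi=(v_1,\dots,v_j,x_{j+1},\dots,x_n)$ is a
$C^{k,\al}$-diffeomorphism of a neighbourhood $V$ of $x$ onto a ball centred at
$\xi_0=\psi(x)$. Write $\xi=(y,z)\in\R^j\times\R^{n-j}$ and $\xi_0=(y_0,z_0)$.
The mapping $f=v\circ\psi^{-1}$ is of class $C^{k,\al}$, and its first $j$
components equal $y$. Therefore $\nabla_zf=0$ on $\psi(A\cap V)$.

The gradient of a $C^1$ function vanishes almost everywhere on its zero set. So
$\nabla_zf$ and all its derivatives of order at most $k-1$ vanish on a subset
$A'$ of full measure in $\psi(A\cap V)$. Since $A'$ has density one at $\xi_0$,
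Taylor's formula gives
$$
|\nabla_zf(\xi)|\le C\dist(\xi,A')^{s-1}=o(|\xi-\xi_0|^{s-1})
\qquad\text{as }\xi\to\xi_0 .
$$
Integrating in $z$ we get $f(y,z)=f(y,z_0)+o(|\xi-\xi_0|^s)$. Thus $x$ is flat,
with $\pi=(v_1,\dots,v_j)$ and $\varphi=f(\cdot,z_0)$. Theorem~\ref{T1} is
proved. \qed

\subsection{The bridge theorem for Sobolev and potential spaces}\label{sob}

We turn to Theorem~\ref{T2}. Put $X=L_p$ in cases (i), (iii) and $X=L_{p,1}$ in
cases (ii), (iv). By \eqref{par}, $\theta\le p$, and equality is possible only
in cases (ii), (iv).

Let $\D_r$ be the family of dyadic cubes in $Q_0$ of side at most $r$, where
$r\le1$ is a power of $2$. For each $Q\in\D_1$ choose a polynomial $P_Q$ of
degree at most $k$ that minimizes $e(Q):=\av{|v-P_Q|}Q$. For $x\in Z\cap Q$ put
$$
\delta_Q(x)=\frac{|v(x)-P_Q(x)|}{\ell(Q)}+|\nabla v(x)-\nabla P_Q(x)| .
$$

{\sc Step I: a majorant of the errors controls $\Phi$.} {\sl Suppose that
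$F=\sum_{Q\in\D_r}a_Q1_Q$ with $a_Q\ge0$, and that $\delta_Q(x)^\theta\le F(x)$
whenever $Q\in\D_r$ and $x\in Z\cap Q$. Then}
\begin{equation}\label{maj}
\Phi(Z)\le C\sum a_Q\ell(Q)^\tau .
\end{equation}
We may assume that the sum is finite. We may also assume $F>0$ on $Q_0$, by
slightly increasing the finitely many $a_Q$ with $\ell(Q)=r$. Take $\cS_t$ from
Lemma~\ref{layer} with $\beta=\tau$, and put
$\sigma(t)=\sum_{Q\in\cS_t}\ell(Q)^\tau$. For $j\in\Z$ and $2^{j-1}<t<2^j$, the
set $E_j=Z\cap\{2^j<F\le2^{j+1}\}$ is covered by $\cS_t$. Lemma~\ref{cube} with
$\e^\theta=2^{j+1}$ gives $\Phi(E_j)\le C2^j\sigma(t)$, whence
$$
\Phi(E_j)\le C\int_{2^{j-1}}^{2^j}\sigma(t)\,dt .
$$
The first part of that lemma gives
$\Phi(Z\cap\{F=\infty\})\le C\inf_t\sigma(t)=0$. Summing over $j$ we obtain
\eqref{maj}.

\medskip
{\sc Step II: telescoping.} All norms on the space of polynomials of degree at
most $k$ are equivalent. By scaling and the minimality of $P_Q$, every such
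polynomial $P$ satisfies
\begin{equation}\label{norms}
\sup_Q\bigl(|P_Q-P|+\ell(Q)|\nabla P_Q-\nabla P|\bigr)
\le C\av{|P_Q-P|}Q\le2C\av{|v-P|}Q .
\end{equation}
Let $x\in Z$. Taking for $P$ the affine Taylor polynomial of $v$ at $x$, we see
that $P_Q(x)\to v(x)$ and $\nabla P_Q(x)\to\nabla v(x)$ as $Q$ shrinks to $x$.
Taking $P=P_S$, where $S$ is the parent of $Q$, we bound the left side of
\eqref{norms} by $Ce(S)$. Summation along the dyadic cubes $S$ containing $x$
gives, for $x\in Z\cap Q$,
\begin{equation}\label{tele}
|v(x)-P_Q(x)|\le C\sum_{x\in S\subset Q}e(S),\qquad
\delta_Q(x)\le C\sum_{x\in S\subset Q}\frac{e(S)}{\ell(S)} .
\end{equation}

{\sc Step III: a Poincar\'e inequality with small right side.} {\sl For every
$\eta>0$ there are $r$ and $f\ge0$ such that}
\begin{equation}\label{poin}
\|f\|_X\le\eta,\qquad e(Q)\le\ell(Q)^s\av fQ\quad\text{for all }Q\in\D_r .
\end{equation}
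Write $v=w+u$, where $w$ is a mollification of $v$. We first find $f_0$, with
$\|f_0\|_X$ as small as we please, such that for every cube $Q$
\begin{equation}\label{poin0}
\inf_{\deg P\le k}\av{|u-P|}Q\le\ell(Q)^s\av{f_0}Q .
\end{equation}
In cases (i), (ii) take $f_0=C|\nabla^ku|$ and use (P); mollifications converge
in $X$. In cases (iii), (iv) we have $u=G_s*g$ with $\|g\|_X$ small. In terms of
the heat kernel $W_t$,
$$
u=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}e^{-t}\,W_t*g\,dt,\qquad
|\nabla^jW_t*g|\le C_j\,t^{-j/2}\M g .
$$
Split the integral at $t=\ell(Q)^2$ into a lower part $u_1$ and an upper part
$u_2$. As $0<s<k+1$,
$$
|u_1|\le C\ell(Q)^s\M g,\qquad|\nabla^{k+1}u_2|\le C\ell(Q)^{s-k-1}\M g .
$$
Applying (P) to $u_2$ we get \eqref{poin0} with $f_0=C\M g$, which is small in
$X$ by (M).

Finally, on each $Q\in\D_r$ the smooth mapping $w$ is within $C_w\ell(Q)^{k+1}$
of a polynomial of degree at most $k$. So \eqref{poin} holds with
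$f=f_0+C_wr^{1-\al}1_{Q_0}$, if $r$ is small.

\medskip
{\sc Step IV: construction of the majorant.} Here we exclude the case
$\theta=p=1$. Take $r$ and $f$ from \eqref{poin}. For $i\in\Z$ let $\F_i$ be the
family of maximal cubes $Q\in\D_r$ with $\av fQ>2^i$, and let $\Omega_i$ be
their union. Put
$$
h_i=2^i\sum_{Q\in\F_i}\ell(Q)^{s-1}1_Q,\qquad c_i=2^i|\Omega_i|^{1/\theta},\qquad
\gamma=\min(1,\theta),\qquad K=\sum_ic_i^\gamma .
$$
Since $\Omega_i\subset Q_0\cap\{\M f>2^i\}$, we have $K\le C\eta^\gamma$ by (M).
Indeed, if $\theta<p$, then $|\Omega_i|\le\min(1,C\eta^p2^{-ip})$, and we sum
two geometric series. If $\theta=p>1$, then $K\le C\|\M f\|_{L_{p,1}}\le C\eta$.

The cubes $S\in\D_r$ with $x\in S$ and $2^i<\av fS\le2^{i+1}$ have distinct
sides and lie in one cube of $\F_i$. As $s>1$, the sum of
$\ell(S)^{s-1}\av fS$ over them is at most $Ch_i(x)$. Hence \eqref{tele} and
\eqref{poin} give, for $Q\in\D_r$ and $x\in Z\cap Q$,
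$$
\delta_Q(x)^\theta\le C\Bigl(\sum_ih_i(x)\Bigr)^\theta
\le CK^{\theta/\gamma-1}\sum_ic_i^{\gamma-\theta}h_i(x)^\theta=:F(x).
$$
The second inequality is the subadditivity of $t^\theta$ if $\theta\le1$, and
H\"older's inequality if $\theta>1$; indices with $\F_i=\emptyset$ are omitted.
The cubes of $\F_i$ are disjoint, so by \eqref{par}
$$
h_i^\theta=\sum_{Q\in\F_i}2^{i\theta}\ell(Q)^{(s-1)\theta}1_Q,\qquad
\sum_{Q\in\F_i}2^{i\theta}\ell(Q)^{(s-1)\theta}\ell(Q)^\tau
=2^{i\theta}|\Omega_i|=c_i^\theta .
$$
Thus $F$ has the form required in Step~I, and \eqref{maj} yields
$\Phi(Z)\le CK^{\theta/\gamma}\le C\eta^\theta$. Since $\eta$ is arbitrary,
$\Phi(Z)=0$.

\subsection{The remaining endpoint: $v\in W^n_1$ and $q=1$}\label{endpoint}

Let $\theta=p=1$. Then $k=s=n\ge2$, $m=0$ and $\tau=1$. Only the construction of
the majorant changes. Divide $Q_0$ into dyadic cubes $R$ of side $r$. On each
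$R$ write $v=P+u$, where $\deg P\le n$ and both $\nabla^nu$ and $\nabla^{n-1}u$
have mean zero on $R$. Put $f=|\nabla^{n-1}u|$. By Lemma~\ref{box} and (P),
\begin{equation}\label{atoms}
f\le\sum_{S\subset R}b_S1_S\ \text{ a.e. in }R,\qquad
\sum_{S\subset R}b_S\ell(S)^{n-1}\le C\int_R|\nabla^nv-\av{\nabla^nv}R| .
\end{equation}
For $x\in R$ define, with $Q$ dyadic,
$$
Tf(x)=\sum_{x\in Q\subset R}\ell(Q)^{n-2}\av fQ\quad(n\ge3),\qquad
Tf(x)=\sup_{x\in Q\subset R}\av fQ\quad(n=2).
$$
We claim that $\delta_Q(x)\le CTf(x)$ for $Q\subset R$ and $x\in Z\cap Q$. By
(P), $e(S)\le C\ell(S)^{n-1}\av fS$ for $S\subset R$. For $n\ge3$ the claim now
follows from \eqref{tele}. For $n=2$, the first inequality in \eqref{tele} gives
$|v(x)-P_Q(x)|\le C\ell(Q)Tf(x)$. Also, \eqref{norms} with the polynomial
$P+\av uS$ gives $|\nabla P_S(x)-\nabla P(x)|\le CTf(x)$ whenever
$x\in S\subset R$. Taking $S=Q$, and then letting $S$ shrink to $x$, we get
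$|\nabla v(x)-\nabla P_Q(x)|\le CTf(x)$, as claimed.

For every $n\ge2$ it is immediate from the definition that
$$
T1_S\le C\sum_{S\subset Q\subset R}\frac{\ell(S)^n}{\ell(Q)^2}\,1_Q,
\qquad\text{and}\qquad
\sum_{S\subset Q\subset R}\frac{\ell(S)^n}{\ell(Q)^2}\,\ell(Q)\le2\ell(S)^{n-1}.
$$
By \eqref{atoms}, $Tf\le\sum b_ST1_S$ everywhere in $R$. Adding these majorants
over all $R$ and applying \eqref{maj}, we obtain
$$
\Phi(Z)\le C\sum_R\int_R|\nabla^nv-\av{\nabla^nv}R| .
$$
The right side tends to $0$ as $r\to0$, because $\nabla^nv\in L_1$.
Theorem~\ref{T2} is proved. \qed

\section{Appendix: near-critical values on a cube}

We prove the case of Yomdin's theorem~\cite{Yom} that is needed for
Lemma~\ref{cube}.

\begin{ttt}\label{yom}{\sl
Let $P:\R^n\to\R^d$ be a polynomial of degree at most $k$, and let $m<d$,
$L\ge1$, $0<\e\le1$. Let $\Lambda$ be the set of those $x\in[0,1]^n$ for which
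$\nabla P(x)$ is within $\e$ of a matrix of rank at most $m$ and norm at most
$L$. Then $P(\Lambda)$ can be covered by $C\e^{-m}$ balls of radius $2\e$, where
$C=C(n,d,k,L)$.}
\end{ttt}

\begin{proof}
{\sc Step I: reduction to a volume estimate.} Define
$\Psi:\R^n\times\R^d\to\R^d$ by $\Psi(x,w)=P(x)+\e w$. Its Jacobian $J$ is given
by
$$
J(x)^2=\det(\nabla\Psi\,\nabla\Psi^T)=\det(\nabla P\,\nabla P^T+\e^2I)
=\prod_{i=1}^d(\lambda_i^2+\e^2),
$$
where $\lambda_1\ge\dots\ge\lambda_d\ge0$ are the singular values of
$\nabla P(x)$. On $\Lambda$ we have $\lambda_1\le L+1$ and
$\lambda_{m+1}\le\e$, so $J<\kappa:=(L+2)^d\e^{d-m}$ there. Put
$$
U=\{(x,w):\ |x|^2+|w|^2<n+1,\ J(x)<\kappa\},\qquad Y=\Psi(U).
$$
The open set $Y$ contains the open $\e$-ball about each point of $P(\Lambda)$.
These balls are disjoint for the points of a $2\e$-separated subset of
$P(\Lambda)$. Taking a maximal such subset, we see that it suffices to prove
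$|Y|\le C\kappa$.

\medskip
{\sc Step II: a section over $Y$.} The polynomial
$$
\rho(x,w)=(n+1-|x|^2-|w|^2)\,(\kappa^2-J(x)^2)
$$
is positive in $U$ and zero on $\partial U$. For $y\in Y$, the fibre
$U\cap\Psi^{-1}(y)$ is the graph of $w=(y-P(x))/\e$ over a nonempty bounded open
set $U_y\subset\R^n$. The function $\rho_y(x)=\rho(x,(y-P(x))/\e)$ is positive
in $U_y$ and zero on $\partial U_y$. Hence for every $a\in\R^n$ the function
$\log\rho_y(x)-a\cdot x$ attains a maximum in $U_y$, and there
$\nabla\log\rho_y(x)=a$. By the chain rule, $\nabla\log\rho_y(x)$ is the value
at the corresponding point $(x,w)$ of the fibre of
$$
H=\frac{\nabla_x\rho-\e^{-1}(\nabla P)^T\nabla_w\rho}{\rho}\ :\ U\to\R^n .
$$
So the smooth mapping $(\Psi,H)$ takes $U\subset\R^{n+d}$ onto $Y\times\R^n$.
Its source and target have the same dimension, so its critical values form a
null set, by the area formula. By Fubini's theorem we can fix $a$ such that
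$(y,a)$ is a regular value for almost every $y\in Y$. Then
$$
\Sigma=\{z\in U:\ H(z)=a,\ \det\nabla(\Psi,H)(z)\ne0\}
$$
is a smooth $d$-dimensional submanifold, and $\Psi(\Sigma)$ contains almost all
of $Y$. The Jacobian of $\Psi|_\Sigma$ is at most $J<\kappa$. The area formula
therefore gives $|Y|\le\kappa\operatorname{vol}_d(\Sigma)$.

\medskip
{\sc Step III: the volume of the section.} The $n$ components of $\rho(H-a)$
are polynomials of degree at most $D=D(d,k)$. They vanish on $\Sigma$, and the
common kernel of their differentials there is the tangent space of $\Sigma$.
Let $\pi$ be the projection of $\R^{n+d}$ onto one of the coordinate $d$-planes,
and let $J_\pi$ be the Jacobian of $\pi|_\Sigma$. A point of $\Sigma$ where
$\pi=\xi$ and $J_\pi\ne0$ is a nondegenerate solution of the system
$$
\rho(H-a)=0,\qquad\pi=\xi .
$$
By (B) there are at most $D^n$ such points for each $\xi$. Since $\Sigma$ lies
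in the ball of radius $\sqrt{n+1}$, the area formula gives
$\int_\Sigma J_\pi\le D^n(2\sqrt{n+1})^d$. By the Cauchy--Binet formula
$\sum_\pi J_\pi^2=1$, and so
$\operatorname{vol}_d(\Sigma)\le\sum_\pi\int_\Sigma J_\pi\le C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cube}]
Write $Q=x_0+[0,\ell)^n$. By the definition of $Z$, the set $v(E)$ has diameter
at most $L\sqrt n\,\ell$, so $\Phi(E)\le C\ell^\tau$. This also gives the second
assertion when $\e\ge1$. If $\e<1$, apply Theorem~\ref{yom} to the polynomial
$x\mapsto P(x_0+\ell x)/\ell$. Its set $\Lambda$ contains $(E-x_0)/\ell$, so
$P(E)$ is covered by $C\e^{-m}$ balls of radius $2\e\ell$. The concentric balls
of radius $3\e\ell$ cover $v(E)$, and \eqref{cost} applies.
\end{proof}

\end{document}
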